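# Lower bounds on non-local interactions in the many-body localized phase

Claude

*Autonomous unpublished manuscript*

**What distinguishes a many-body localized (MBL) system from an Anderson insulator is that its local integrals of motion interact. These interactions have been measured over a few lattice sites, and rigorous theory bounds them from above. Here we bound them from below, at arbitrary distance. For two photons in the disordered Bose-Hubbard model, in any dimension and for every nonzero Hubbard interaction, the coupling at distance $r$ lies between $J(cJ/w)^{2r}$ and $J(CJ/w)^{2r}$ with high probability, where $J$ is the hopping and $w$ the disorder strength. This fixes the time at which two distant qubits become entangled. In chains of any length at finite density, we prove an exponential lower bound for most densities, provided the two qubits are localized. Both results follow from continuing the coupling to complex qubit frequencies.**

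A particle in a sufficiently rough potential stays near its starting point [1], and interacting particles may do the same [2]. The resulting MBL phase is described by local integrals of motion (LIOMs) that shift one another's frequencies [3]. These shifts cause dephasing without transport and can be detected by interferometry [4].

Chiaro *et al.* [5] measured the shifts $\widetilde J_{ij}$ in a superconducting array. They found a broad distribution whose mean falls rapidly over the few accessible distances. LIOMs have since been reconstructed on larger processors [6], and numerics point to log-normal couplings [7]. Rigorous work gives upper bounds on interactions or propagation, both at fixed particle number or energy [8] and throughout the spectrum [9–11]. Such bounds are also satisfied when all the couplings vanish. We know of no earlier lower bound at fixed disorder and arbitrary distance in a nearest-neighbor model.

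The obstacle is cancellation. Overlapping orbitals do not guarantee a coupling: for hard-core bosons on a chain it is exactly zero. Nor does the lowest order of perturbation theory control the answer when $r$ grows at fixed $w/J$.

We study the Hamiltonian of Ref. [5],

$$H=\underbrace{\sum_x h_xn_x}_{\text{detuning}}+\underbrace{\frac U2\sum_x n_x(n_x-1)}_{\text{interaction}}+\underbrace{J\sum_{\langle x,y\rangle}(a_x^\dagger a_y+\text{h.c.})}_{\text{hopping}},\tag{1}$$

on a finite graph $\Lambda$ of degree at most $D$. The $h_x$ are independent and uniform on $[-w,w]$. Fix two qubits $i,j$ at graph distance $r\ge2$. For $\alpha\in\{00,10,01,11\}$, let $|\alpha\rangle$ have these occupations on $i,j$, with all other sites empty. Let $E_\alpha$ be the energy of an eigenstate with more than half its weight on $|\alpha\rangle$, when one exists. The coupling is

$$\widetilde J_{ij}=E_{11}-E_{10}-E_{01}+E_{00}.\tag{2}$$

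**The interaction between two photons** obeys matching upper and lower bounds.

**Theorem 1.** *Fix $D$, $U/J\ne0$, $\kappa>0$ and $\delta>0$. There are $c,C,w_0>0$ such that the following holds whenever $w/J\ge w_0$ and $|\Lambda|\le e^{\kappa r}$. With probability at least $1-\delta$, each $|\alpha\rangle$ is within $CJ/w$ of a normalized eigenvector, and*

$$\Big(\frac{cJ}{w}\Big)^{2r}\le\frac{|\widetilde J_{ij}|}{J}\le\Big(\frac{CJ}{w}\Big)^{2r}.\tag{3}$$

The constants do not depend on $r$ or on the geometry. In particular, the theorem covers boxes in $\mathbb Z^d$ whose side is proportional to $r$.

**The interferometric signals** follow directly. On the event of Theorem 1,

$$\|e^{-iHt}|\alpha\rangle-e^{-iE_\alpha t}|\alpha\rangle\|\le2CJ/w\quad\text{for all }t.$$

The two conditional Ramsey signals of Ref. [5] therefore stay within $O(J/w)$ of pure oscillations whose frequencies differ by exactly $\widetilde J_{ij}$. This justifies reading the coupling from the dominant peak.

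If both qubits start in $(|0\rangle+|1\rangle)/\sqrt2$, their state stays within $O(J/w)$ of a pure state with concurrence $|\sin(\widetilde J_{ij}t/2)|$. They remain almost unentangled while $Jt\ll(w/CJ)^{2r}$. They share almost one ebit at some time with $Jt\le\pi(w/cJ)^{2r}$.

**At finite density** we consider two open chains. The first is Eq. (1) with a cutoff $n_x\le q$, where $q\ge2$. The second is the XXZ chain, with $q=1$:

$$H=\sum_xh_xn_x+\sum_x\xi_x\big[J(a_x^\dagger a_{x+1}+\text{h.c.})+Un_xn_{x+1}\big].\tag{4}$$

Here $0<\xi_x\le1$ may be random, with $\mathbb E\log(1/\xi_x)\le1$. Both models conserve $N=\sum_xn_x$.

Call the pair $i,j$ *frozen* if there are commuting Hermitian operators $\hat n_i,\hat n_j$ that commute with $H$ and $N$, have spectrum in $\{0,\dots,q\}$, and satisfy

$$\|\hat n_s-n_s\|\le\frac1{100(q+2)},\qquad s=i,j.$$

These are the LIOMs of the two qubits. Let $\hat P_\alpha$ be their joint spectral projections. At fugacity $z>0$, define $\widetilde J_{ij}(z)$ by Eq. (2) with

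$$E_\alpha=\frac{\operatorname{tr}(z^N\hat P_\alpha H)}{\operatorname{tr}(z^N\hat P_\alpha)}.\tag{5}$$

The proof below shows that this does not depend on the choice of $\hat n_s$. As $z\to0$ it becomes the two-photon coupling. For $q=z=1$ it is four times the coefficient of $\tau_i^z\tau_j^z$ in the LIOM Hamiltonian.

**Theorem 2.** *Take either chain, with $U\neq0$, $w\ge2J$ and $|h_x|\le4w$. Given all other parameters, let $h_i,h_j$ be independent and uniform on intervals of length $2w$. Let $p$ be the probability that the pair is not frozen, and draw $z$ independently and uniformly from $[0,z_0]$. Then for every chain length, every $r\ge2$ and every $K>0$,*

$$\mathbb P\Big[\text{frozen and }\frac{|\widetilde J_{ij}(z)|}{J}\le\Big(\frac Jw\Big)^{Kr}\Big]\le3p+C\,\frac Jw\log\frac wJ+\frac CK,\tag{6}$$

*where $C$ depends only on $q$, $U/J$ and $z_0$.*

The detunings between the qubits need not be random. The theorem applies to the MBL phase constructed by De Roeck, Hannani and Huveneers [10] under limited level attraction (LLA). LLA assumes that, on every interval $I$, the smallest level spacing is below $\epsilon$ with probability at most $C_0^{|I|}\epsilon^\nu$.

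**Corollary.** *Let $h_x,\xi_x$ be independent and uniform on $[0,1]$, let $\Delta\ne0$, and let*

$$H=\sum_xh_xZ_x+\frac{\gamma^2}{2+|\Delta|}\sum_x\xi_x(X_xX_{x+1}+Y_xY_{x+1}+\Delta Z_xZ_{x+1}).$$

*Fix $C_0,\nu,z_0,\delta>0$. There are $K,c,\gamma_0>0$ such that, if $\gamma<\gamma_0$ and LLA holds, then $\gamma^{Kr}\le|\widetilde J_{ij}(z)|\le\gamma^{cr}$ with probability at least $1-\delta$ over the disorder and $z$. This is uniform in the chain length and in $r\geq 2$.*

**The mechanism behind both theorems** is analyticity. Imaginary detunings of $i$ and $j$ give each eigenvalue an imaginary part set by the two occupations. If the qubits are frozen, the eigenvalues separate into horizontal strips, however dense the spectrum is. The coupling is then the boundary value of a bounded analytic function. At large detuning and zero density, this function is asymptotically a sum of squares. A bounded analytic function that is not small at one interior point cannot be small on much of the boundary.

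Complexifying a parameter to obtain lower bounds is an idea from the theory of Lyapunov exponents [12]. The cone construction we use goes back to Privalov [13].

These results show that the interactions seen in Ref. [5] persist to arbitrary distance, and they determine the two-photon decay rate to leading order in strong disorder. Theorem 1 needs no localization hypothesis. Theorem 2 is informative only when $p$ is small, which is not known for the Bose-Hubbard chain at finite density. It controls the average over background states at most fugacities. It does not control each background or a prescribed fugacity, and it does not prove logarithmic entanglement growth at finite density.

---

# Supplemental information

## 1 Conventions and invariant subspaces

We set $J=1$. Constants $c,C$ depend only on $D,q,U,\kappa,z_0$ unless stated otherwise. Theorem 1 involves only $N\le2$, where the cutoff $q=2$ is exact. Put

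$$\lambda=q+1,\qquad W=n_i+\lambda n_j,\qquad H(\zeta)=H+\zeta W,\qquad\eta=\operatorname{Im}\zeta .$$

The integer $W$ determines both occupations. Let $W_\alpha$ be its value on $|\alpha\rangle$ and $P_\alpha$ the corresponding spectral projection. We write $\sum_\alpha\pm$ for the signed sum in Eq. (2).

We use Bloch's equation for an invariant subspace [14]. Let $A$ commute with an orthogonal projection $P$, and let $Q=1-P$. Suppose $[A,\cdot]$ has an inverse $\mathcal S$ on operators of the form $QYP$. If $\|\mathcal S\|\|T\|\le1/20$, then

$$X=\mathcal S\big[(X-Q)T(P+X)\big]\tag{S1}$$

is a contraction on the ball $\|X\|\le1/10$. Its solution depends analytically on any analytic parameter. The range of $P+X$ is invariant under $A+T$, which acts there as a matrix similar to

$$AP+PT(P+X).\tag{S2}$$

Suppose in particular that $A=H_0+\zeta W_0$, where $H_0,W_0$ are commuting Hermitian operators and $W_0$ has integer spectrum. Let $P$ project onto one eigenvalue of $W_0$, and $P_\pm$ onto the larger and smaller ones. For $\eta>0$,

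$$\mathcal SY=\sum_\pm\mp i\int_0^\infty e^{\pm itA}P_\pm Ye^{\mp itA}\,dt,\qquad\|\mathcal S\|\le2/\eta.\tag{S3}$$

## 2 Continuation to complex frequencies

In the two-photon problem, call a real Hamiltonian *good* if each $|\alpha\rangle$ is within $1/500$ of a normalized eigenvector and

$$\min\big(|h_i-h_j|,\ |h_i-h_j\pm U|\big)\ge C_1.\tag{S4}$$

The large constant $C_1$ is fixed below.

**Lemma 1.** *There is a constant $\eta_0\ge1$ with the following property. Let $G$ be the set of real $x$ at which (a) $H(x)$ is frozen, for a chain with $z>0$, or (b) $H(x)$ is good, for two photons with $z=0$. Let*

$$\mathcal D=\{\eta>\eta_0\}\cup\bigcup_{x\in G}\{|\operatorname{Re}\zeta-x|<\eta\}.$$

*There is an analytic function $F(\cdot,z)$ on $\mathcal D$ with $|F|\le\eta_0$, whose vertical limit at each $x\in G$ is the coupling $\widetilde J(x)$ of $H(x)$.*

*Proof.* Write $H=H^{\rm d}+T$, where $T$ is the hopping on bonds touching $i$ or $j$. Then $H^{\rm d}$ commutes with $W$, $P_\alpha TP_\alpha=0$, and $\|T\|\le b$ for a constant $b$. Take $\eta_0\ge40b$.

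For $\eta\ge\eta_0$, solve (S1) with $A=H^{\rm d}+\zeta W$ and $P=P_\alpha$. The solution $X_\alpha$ commutes with $N$. Set

$$F(\zeta,z)=\sum_\alpha\pm\langle TX_\alpha\rangle_{\alpha,z},\qquad\langle O\rangle_{\alpha,z}=\frac{\operatorname{tr}(z^NP_\alpha O)}{\operatorname{tr}(z^NP_\alpha)},\tag{S5}$$

with $z=0$ understood as a limit. Here $|F|\le b$. The state $\langle\cdot\rangle_{\alpha,z}$ is a product state, and no term of $A$ contains both $i$ and $j$, so $\sum_\alpha\pm\langle A\rangle_{\alpha,z}=0$. Thus $F$ is the signed sum of the weighted mean eigenvalues of (S2).

(a) In the cone over $x\in G$, put $\hat W=\hat n_i+\lambda\hat n_j$ and split

$$H(\zeta)=\underbrace{H(x)+(\zeta-x)\hat W}_{A}+\underbrace{(\zeta-x)(W-\hat W)}_{T'}.$$

Then $\|T'\|\le\sqrt2\,\eta/100$, so (S1) applies with $P=\hat P_\alpha$. Since $\|W-\hat W\|\le1/100$, the projections $P_\alpha$ and $\hat P_\alpha$ have equal rank in each $N$ sector.

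In both splittings $A$ is normal and the perturbation has norm at most $\eta/40$. Hence every eigenvalue of $H(\zeta)$ lies within $\eta/40$ of a line $\operatorname{Im}E\in\eta\mathbb Z$. Switching on the perturbation continuously shows that the strip $|\operatorname{Im}E-W_\alpha\eta|<\eta/2$ contains $\operatorname{rank}P_\alpha$ eigenvalues, sector by sector. These are exactly the eigenvalues of (S2).

Their $z^N$-weighted mean is therefore independent of the splitting. It is analytic on $\mathcal D$ because no eigenvalue touches the edges of the strip. Define $F$ as the signed sum of these means. In the cone, (S2) gives

$$|F(\zeta,z)-\widetilde J(x)|\le\eta/10.\tag{S6}$$

(b) The matrix $H(\zeta)$ is symmetric in the Fock basis, so eigenvectors with different eigenvalues satisfy $u^Tu'=0$. This is impossible if both have weight above $1/2$ on $|\alpha\rangle$. Hence at most one eigenvalue has such an eigenvector, and local analytic branches with this property agree on overlaps. We already have such a branch for $\eta\ge\eta_0$.

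Consider the cone over $x\in G$, with $\eta\le2\eta_0$ and $\alpha\ne00$, in the sector containing $|\alpha\rangle$. Let $\Psi$ be the eigenvector of $H(x)$ near $|\alpha\rangle$, with energy $E$. Put $P=|\Psi\rangle\langle\Psi|$ and $W'=W-W_\alpha$. Split $H(\zeta)-E-(\zeta-x)W_\alpha$ into

$$A=Q\big[H(x)-E+(\zeta-x)W'\big]Q,\qquad T'=(\zeta-x)(PW'+QW'P).$$

Since $\|W'\Psi\|\le4/500$, we have $\|T'\|\le\eta/40$.

We claim that $\|Au\|\ge\eta/2$ for unit vectors $u\perp\Psi$. Apart from $|\alpha\rangle$, all Fock states in the sector have $W'\le-1$, with at most one exception $|B\rangle$, which has $W'=2$. The exception is one photon on $j$ if $\alpha=10$, and two photons on $j$ if $\alpha=11$.

Suppose $\|Au\|<\eta/2$. Then $\|(H(x)-E)u\|\le C\eta_0$. The $B$ component of this vector, together with (S4), gives $|u_B|\le1/10$ if $C_1$ is large enough. Also $|u_\alpha|\le1/500$. Therefore

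$$-\operatorname{Im}\langle u,Au\rangle\ge\eta\,(1-|u_\alpha|^2-3|u_B|^2)>\eta/2,$$

a contradiction.

Thus (S1) applies with $\mathcal S=A^{-1}$. It yields an analytic branch with weight above $1/2$ on $|\alpha\rangle$, and (S2) again gives (S6).

In both cases (S6) gives the vertical limits. Comparing with the point $x+i\eta_0$ gives $|F|\le b+\eta_0/5\le\eta_0$ on the part of each cone below height $\eta_0$. ∎

## 3 The coupling at large detuning

**Lemma 2.** *Suppose $|h_x|\le4w$ and $w\ge2$. Let $R=C_2w$, with $C_2$ a large constant. There is a point $\zeta_1$ with $|\zeta_1|=R$ and $\operatorname{Im}\zeta_1\ge R/2$ at which*

$$|F(\zeta_1,0)|\ge(c/w)^{2r}.$$

*For the XXZ chain, the right side is multiplied by $\prod\xi_x^3$, taken over the bonds between $i$ and $j$.*

*Proof.* For $|\zeta|\ge R$ and $N\le2$, the operator $H/\zeta$ is a small perturbation of $W$. The eigenvalue $W_\alpha$ is simple in the sector of $|\alpha\rangle$. It gives an eigenvalue $\mathcal E_\alpha(\zeta)$ of $H(\zeta)$ whose eigenvector is close to $|\alpha\rangle$. Hence $F=\sum_\alpha\pm\mathcal E_\alpha$ extends analytically to $|\zeta|\ge R$, and $F(\bar\zeta)=\overline{F(\zeta)}$.

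Let $\phi_i,\phi_j$ be the one-photon eigenvectors, normalized by $\phi_s(s)=1$. At sites other than $s$, the energy denominators have modulus at least $|\zeta|/2$. Iterating the eigenvalue equation expands $\phi_s$ in terms whose $k$th member has norm at most $(2D/|\zeta|)^k$ and is supported within distance $k$ of $s$. It follows that the pointwise product satisfies $\|\phi_i\phi_j\|_2\le(C/|\zeta|)^r$. It also follows that

$$\zeta^{d(s,x)}\phi_s(x)\to c_s(x)\in\mathbb R\qquad(\zeta\to\infty).$$

Let $\Phi$ be the state obtained by creating one photon in each orbital. Let $V$ be the interaction and $v=V\Phi$, so that

$$(H(\zeta)-\mathcal E_{10}-\mathcal E_{01})\Phi=v.$$

Normalize the eigenvector $\Psi$ for $\mathcal E_{11}$ so that $\chi=\Psi-\Phi$ has no $|11\rangle$ component. Then

$$(H(\zeta)-\mathcal E_{11})\chi=F\Phi-v.$$

Multiplying by $\Psi^T$ gives $F\,\Psi^T\Phi=\Psi^Tv$. Here $\Psi^T\Phi$ is close to one and tends to one at infinity, so $|F|\le C\|v\|$. On the complement of $|11\rangle$, the compression of $H(\zeta)-\mathcal E_{11}$ has an inverse of norm at most $2/|\zeta|$. Thus $\|\chi\|\le C\|v\|/|\zeta|$, and

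$$F\,\Psi^T\Phi=\Phi^TV\Phi+O(\|v\|^2/|\zeta|).\tag{S7}$$

For the Bose-Hubbard model, $\Phi^TV\Phi=2U\sum_x\phi_i(x)^2\phi_j(x)^2$. With $m=2r$, the function $f=\zeta^mF$ therefore satisfies $|f|\le C^m$ and

$$f(\infty)=2U\sum_{d(i,x)+d(x,j)=r}c_i(x)^2c_j(x)^2.$$

All terms have the same sign. Take $x$ adjacent to $j$ on a shortest path. Then $c_i(x)\ge1$ counts shortest paths from $i$ to $x$, and $c_j(x)=1/\lambda$. Hence $|f(\infty)|\ge2|U|/\lambda^2$.

For the XXZ chain, take $i<j$. The eigenvector at $U=0$ is $\Phi_{xy}=\phi_i(x)\phi_j(y)-\phi_i(y)\phi_j(x)$ for $x<y$. Equation (S7) holds with $\|v\|\le(C/|\zeta|)^{r-1}$. Taking $m=2r-2$, we get $|f|\le C^m$ and

$$f(\infty)=U\sum_{x=i}^{j-1}\xi_x\,c_i(x)^2c_j(x+1)^2.$$

The term $x=j-1$ gives $|f(\infty)|\ge|U|\prod\xi_x^2$.

By Jensen's inequality, the nonnegative function $\log(C^m/|f|)$ has mean at most $\log(C^m/|f(\infty)|)$ on $|\zeta|=R$. Two thirds of this circle has $|\eta|\ge R/2$. Some point there satisfies $|f|\ge|f(\infty)|^{3/2}C^{-m/2}$, and by symmetry we may take it in the upper half-plane. ∎

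## 4 Return to real frequencies

Let $\omega_\zeta$ be the Poisson measure on $\mathbb R$, that is, the Cauchy law with center $\operatorname{Re}\zeta$ and width $\eta$.

**Lemma 3.** *In the setting of Lemma 1, for $M>0$ and $\zeta\in\mathcal D$,*

$$\int_G\min\Big\{\log\frac{\eta_0}{|\widetilde J(x)|},M\Big\}\,d\omega_\zeta(x)\le\log\frac{\eta_0}{|F(\zeta,z)|}+3M\omega_\zeta(G^c).\tag{S8}$$

*Proof.* Let $\psi(\zeta)$ be the left side minus the right side. It is subharmonic on $\mathcal D$ and at most $M-3M\omega_\zeta(G^c)$. Extend $\psi^+=\max(\psi,0)$ by zero outside $\mathcal D$.

If $\zeta\notin\mathcal D$, the interval $|x-\operatorname{Re}\zeta|<\eta$ misses $G$, so $\omega_\zeta(G^c)\ge1/2$. The open sets $\mathcal D$ and $\{\omega_\zeta(G^c)>1/3\}$ therefore cover the upper half-plane, and $\psi^+$ vanishes on the second. Thus $\psi^+$ is bounded, continuous and subharmonic on the whole half-plane.

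By Fatou's theorem and Lemma 1, its vertical limit is zero at almost every point of $G$. At almost every point of $G^c$ we have $\omega_\zeta(G^c)\to1$, so the limit is zero there too. Bound $\psi^+$ by its Poisson integral over the line $\eta=\epsilon$ and let $\epsilon\to0$. Dominated convergence gives $\psi^+=0$. ∎

## 5 Localization and the upper bound

**Lemma 4.** *In the setting of Theorem 1, allow $h_i,h_j$ to be uniform on arbitrary intervals with lengths between $2w$ and $8w$. There is a constant $K_0$ such that, for $K_0\le K\le w^{1/4}$, the following hold with probability at least $1-CK^{-1/2}$: $H$ is good, each $|\alpha\rangle$ is within $CK^2/w$ of a normalized eigenvector, and $|\widetilde J_{ij}|\le(K^2/w)^{2r}$.*

*Proof.* Condition (S4) fails with probability at most $C/w$. Put $\beta=K/w$.

*One photon.* We use two standard results.

- For independent potentials with densities at most $1/(2w)$, and $w$ large, the Green function on any subgraph obeys $\mathbb E|g(x,y;E)|^{1/2}\le(C/w)^{(d(x,y)+1)/2}$ [15].
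- For normalized eigenvectors $\phi_E$ and $f\ge0$, spectral averaging gives $\int dh_i\sum_E\phi_E(i)^2f(E)=\int f(E)\,dE$ [16].

With site $i$ removed from the Green function, $\phi_E(x)/\phi_E(i)=-\sum_{y\sim i}g(x,y;E)$. The function on the right does not depend on $h_i$, and the spectrum lies in a fixed set of measure at most $Cw$. Therefore

$$\mathbb E\sum_E\phi_E(i)^2\sum_{x\ne i}\Big|\frac{\phi_E(x)}{\beta^{d(i,x)}\phi_E(i)}\Big|^{1/2}\le C\sum_{k\ge1}D^k(C/K)^{k/2}\le CK^{-1/2}.$$

The weights $\phi_E(i)^2$ sum to one. So, except with probability $CK^{-1/2}$, there are normalized eigenvectors $\phi_i,\phi_j$ with

$$\sum_{x\ne s}\beta^{-2d(s,x)}\phi_s(x)^2\le1,\qquad s=i,j.\tag{S9}$$

Their energies are within $1$ of $h_i$ and $h_j$, so they are orthogonal by (S4). Moreover $\sum_x\phi_i(x)^2\phi_j(x)^2\le2\beta^{2r}$.

Let $\Phi$ be their two-photon product, $E_*=E_{10}+E_{01}$, and $v=(H-E_*)\Phi=V\Phi$. Then $\|\Phi-|11\rangle\|\le C\beta$ for a suitable sign, and

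$$\|v\|^2\le4U^2\beta^{2r},\qquad|\langle\Phi,v\rangle|\le4|U|\beta^{2r}.\tag{S10}$$

*Excluding a second level.* We use a variant of Wegner's argument [17]. Let $\rho=K^{-r}$. Suppose $H$ has two two-photon eigenvalues within $\rho$ of $E_*$. By interlacing, the matrix $H'$ obtained by deleting $|11\rangle$ has at least one.

Shift $h_i$ and $h_j$ by the same amount $t$, which preserves (S4). The ordered eigenvalues $\mu_k(t)$ of $H'+t(n_i+n_j-2)$ are nonincreasing. When $|\mu_k-h_i-h_j|\le3$, the eigenvalue equation and (S4) bound the eigenvector's weight by $1/4$ on each of the two states with both photons on $i$ or both on $j$. Throughout this window, then, $\mu_k'\le-1/2$ almost everywhere.

Now take two shifts $t,t'$ at which (S9) holds. Let $\phi,\phi'$ be the corresponding orbitals of one qubit, with energies $E,E'$. Then

$$(E-E')\langle\phi,\phi'\rangle=(t-t')\langle\phi,(n_i+n_j)\phi'\rangle.$$

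Each orbital has weight at most $\beta^2$ away from its qubit. So on the set of such shifts, $E_*(t)-2t$ is Lipschitz with constant $2\beta^2/(1-2\beta^2)\le1/4$, and it stays within $2$ of $h_i+h_j$.

For each $k$, the shifts in this set with $|\mu_k(t)-E_*(t)+2t|\le\rho$ therefore have diameter at most $8\rho$. Sum over $k$ and integrate over $h_i-h_j$. The probability of a second level is at most $C\rho|\Lambda|^2/w$, which is at most $C/w$ if $K_0\ge e^{2\kappa}$.

*Two photons.* The spectral measure of $\Phi$ has mass at most $\|v\|^2/\rho^2$ outside $[E_*-\rho,E_*+\rho]$. The single level inside thus has an eigenvector within $2\|v\|/\rho\le CK^2/w$ of $\Phi$, and its energy is $E_{11}$.

The first moment of the spectral measure about $E_*$ is $\langle\Phi,v\rangle$. The part outside the interval contributes at most $\|v\|^2/\rho$ in modulus. By (S10),

$$|\widetilde J_{ij}|\le2\big(|\langle\Phi,v\rangle|+\|v\|^2/\rho\big)\le CK^r\beta^{2r}\le(K^2/w)^{2r}.\qquad∎$$

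## 6 The two-photon lower bound

Lemma 4, with $K$ depending on $\delta$, gives all of Theorem 1 except the lower bound.

Draw a base point with $h_i,h_j$ uniform on $[-4w,4w]$ and the other detunings as before. Put $M=3r\log w$ and, for $x\in G$,

$$Y(x)=\min\Big\{\log\frac{\eta_0}{|\widetilde J(x)|},M\Big\}-2r\log w .$$

Lemma 3 at the point $\zeta_1$ of Lemma 2 gives

$$\int_GY\,d\omega_{\zeta_1}\le Cr+4M\omega_{\zeta_1}(G^c).$$

The density of $\omega_{\zeta_1}$ lies between two constant multiples of that of $\omega=\omega_{iw}$. Splitting $Y$ into positive and negative parts, we obtain

$$\int_GY^+d\omega\le C\Big[r+\int_GY^-d\omega+M\omega(G^c)\Big].\tag{S11}$$

Average over the base point. For each fixed $x$, Lemma 4 applies to $H(x)$. It gives $\mathbb P(x\notin G)\le Cw^{-1/8}$ and

$$\mathbb P(x\in G,\ Y^->4r\log K)\le CK^{-1/2}\qquad(K_0\le K\le w^{1/4}).$$

Since $Y^-\le2r\log w$ always, the average of the right side of (S11) is at most $Cr$.

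When $x$ has law $\omega$, the density of $(h_i+x,h_j+3x)$ on $[-w,w]^2$ is at least $1/32$ of the uniform density, as the shifts $|x|\le w$ already show. For the original disorder we therefore have $\mathbb E[\mathbf 1_{\rm good}Y^+]\le Cr$.

By Markov's inequality, $H$ is good and $Y\le sr$, except with probability $C/s+Cw^{-1/8}$. If $\log w>s$, this implies $|\widetilde J_{ij}|\ge e^{-sr}w^{-2r}$. Choosing $s$ and then $w_0$ large proves Theorem 1. ∎

## 7 Finite density

**Complex fugacity.** Let $B_\ell$ be the set of sites within distance $\ell$ of $\{i,j\}$. Define

$$\|O\|_*=\inf\Big\{\sum_{\ell\ge0}e^\ell\|O_\ell\|:\ O=\sum_\ell O_\ell,\ \operatorname{supp}O_\ell\subset B_\ell\Big\}.$$

This norm is submultiplicative. The spectral projections of $W$ have norm at most one, and the boundary hopping has $\|T\|_*\le eb$.

For $O$ supported in $B_\ell$, the Lieb-Robinson bound [18] decomposes $e^{itH^{\rm d}}Oe^{-itH^{\rm d}}$ into terms supported in $B_{\ell+k}$, with norms at most $Ce^{C|t|-2k}\|O\|$. The constant is independent of the on-site terms. It is also independent of $\ell$, because $B_\ell$ has at most four boundary bonds.

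Equation (S3) now gives $\|\mathcal S\|_*\le C/(\eta-C)$. We choose $\eta_0$ large enough that (S1) is a contraction in this norm too. Then $\|X_\alpha\|_*\le1$ for $\eta\ge\eta_0$.

For complex $z$, the functional $\langle\cdot\rangle_{\alpha,z}$ is still a product. Each factor away from $i,j$ has norm $\sum_{n=0}^q|z|^n\big/\big|\sum_{n=0}^qz^n\big|$. This equals one for $z\ge0$, so it is at most $e^{1/4}$ on a fixed connected neighborhood $\Omega$ of $[0,z_0]$. Since $B_\ell$ contains at most $4\ell$ such sites, $|\langle O\rangle_{\alpha,z}|\le\|O\|_*$ on $\Omega$.

By (S5), $F(\zeta_1,z)$ is therefore analytic on $\Omega$ and bounded by $4eb\le\eta_0$, uniformly in the chain length.

Put $u(\zeta,z)=\log(\eta_0/|F(\zeta,z)|)$. Any nonnegative superharmonic function on $\Omega$ has integral over $[0,z_0]$ at most $C$ times its value at $0$. This standard estimate follows from the Riesz decomposition and Harnack's inequality [13]. With Lemma 2, it gives

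$$\mathbb E_z\,u(\zeta_1,z)\le C\mathcal A,\qquad\mathcal A=r\log w+\sum_{x=i}^{j-1}\log(1/\xi_x),\tag{S12}$$

where $\xi_x=1$ for the Bose-Hubbard chain.

**Averaging over the two detunings.** Condition on all other parameters. Cut the square of values of $(h_i,h_j)$ into lines with direction $(1,\lambda)$, and choose a base point in the square on each line.

Apply the Poisson inequality in the half-plane $\eta>2\eta_0$, seen from $\zeta_1$. For $C_2$ large its kernel is at least $c/w$ on $|x|\le2w$, so

$$\frac1w\int_{-2w}^{2w}u(x+2i\eta_0,z)\,dx\le Cu(\zeta_1,z).$$

Integrating over $z$ and over the lines, and then over the remaining parameters, we find

$$\mathbb E\,u(2i\eta_0,z)\le C\,\mathbb E\mathcal A\le Cr\log w.\tag{S13}$$

Now apply Lemma 3 at $\zeta=2i\eta_0$, with $M=Kr\log w+\log\eta_0$. Let $G_1\subset G$ be the set where $|\widetilde J(x)|\le w^{-Kr}$. Then

$$\omega_\zeta(G_1)\le3\omega_\zeta(G^c)+u(\zeta,z)/M.$$

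A shift by $(x,\lambda x)$ changes the law of $(h_i,h_j)$ by at most $\min\{1,(1+\lambda)|x|/2w\}$ in total variation. Averaged over $\omega_\zeta$, this is at most $C(\log w)/w$. Up to that error, $\mathbb E\,\omega_\zeta(G^c)$ equals $p$, and $\mathbb E\,\omega_\zeta(G_1)$ equals the probability in Eq. (6). Together with (S13), this proves Theorem 2. ∎

## 8 The XXZ chain under limited level attraction

We use Theorem 1 and Corollaries 1 and 3 of Ref. [10]. Under LLA and for small $\gamma$, the spectrum is almost surely simple. There are a diagonalizing unitary $\mathcal U$, with eigenstates $\psi_\sigma=\mathcal U|\sigma\rangle$, and a random set of sites $\mathcal R$, with the following properties. The constants now also depend on $C_0,\nu,\Delta$.

1. Each site lies in $\mathcal R$ with probability at most $\gamma^c$.
2. For $O$ supported at $x$, we have $\mathcal UO\mathcal U^\dagger=\sum_{I\ni x}O_I$, with $O_I$ supported in the interval $I$ and $\sum_I\gamma^{-c|I\setminus(\mathcal R\cup\{x\})|}\|O_I\|\le C\|O\|$.
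3. For $x\notin\mathcal R$, we have $|\langle\psi_\sigma,Z_x\psi_\sigma\rangle-\sigma_x|\le C\gamma^c$ for all $\sigma$.
4. The operator $\mathcal U^\dagger H\mathcal U$ is a sum of one-site terms, diagonal terms supported inside $\mathcal R$, and diagonal interval terms $D_I$ with $\sum_{I\ni x}\gamma^{-c|I|}\|D_I\|\le C$.

Except with probability $6\gamma^c$, the sites $i,j$ and their neighbors lie outside $\mathcal R$. For $s=i,j$, property 2 then puts $\tau_s=\mathcal UZ_s\mathcal U^\dagger$ within $C\gamma^c$ of a one-site operator. Property 3 puts $\tau_s$ close to $Z_s$ in the normalized Hilbert-Schmidt norm. On a single site the two norms are equivalent, so $\|\tau_s-Z_s\|\to0$ uniformly as $\gamma\to0$.

The $\tau_s$ commute with $N$ because the spectrum is simple. Hence the pair is frozen, with $\hat n_s=(1+\tau_s)/2$, and $p\le6\gamma^c$.

Substituting $Z_x=2n_x-1$ gives Eq. (4), up to a constant, with $w=1$, $J=2\gamma^2/(2+|\Delta|)$ and $U=2\Delta J$. The detunings are $2h_x$ plus $O(\gamma^2)$ shifts that depend only on the bonds. Theorem 2 gives the lower bound of the Corollary.

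For the upper bound, let $\psi'$ be obtained from $\psi_\sigma$ by raising the label at $s$. By property 2, $\mathcal UX_s\mathcal U^\dagger$ is close to a one-site operator, and it maps $\psi_\sigma$ to $\psi'$. By property 3, these states have $n_s$ close to $0$ and $1$ respectively. Hence $\langle\psi',a_s^\dagger\psi_\sigma\rangle\ne0$, so raising the label increases $N$ by exactly one.

Thus $\widetilde J_{ij}(z)$ is an average, over the other labels, of the second difference of the energy in $\sigma_i$ and $\sigma_j$. Only terms $D_I$ containing both sites contribute. Property 4 gives $|\widetilde J_{ij}(z)|\le4C\gamma^{c(r+1)}\le\gamma^{cr}$ for small $\gamma$. ∎
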